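# Computing Nested Fixpoints of Learned Functions: Signed Dampening and Stochastic Parity Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantitative μ-calculi and games with ω-regular objectives lead to systems of equations that alternate least and greatest fixpoints. We study when their solution can be computed if the underlying monotone and non-expansive function is known only through approximations or samples. We introduce a single-loop variant of Mann iteration in which dampening is additive, carries a sign, and is cancelled by extrapolation. For piecewise linear functions it finds the solution at every alternation depth, under chaotic updates, and asymptotically as fast as the iteration of a contraction. For semialgebraic functions it still converges. This yields a model-free algorithm, with no model-dependent parameter, that learns the value of every concurrent stochastic parity game. For turn-based games with regular exploration, its error after $n$ samples is almost surely $O(\log n/\sqrt n)$, and its greedy strategies are eventually optimal. Some restriction on the function is necessary: in general, $k$ alternating blocks require exactly $k$ nested limits, so one alternation already defeats every iteration scheme.

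## 1 Introduction

This paper is concerned with computing *nested* fixpoints of a function $f\colon[0,1]^d\to[0,1]^d$ when only approximations $f_0,f_1,\dots$ or random samples of $f$ can be evaluated. In a nested fixpoint, some components ask for a least and others for a greatest solution, in a prescribed order. Such systems give the semantics of quantitative μ-calculi [17] and the values of stochastic parity games [3]. The functions arising there are monotone and non-expansive for the supremum norm.

For a single least fixpoint, Baldan et al. [5] proposed the dampened Mann iteration

$$x_{n+1}=(1-\beta_n)\bigl(x_n+\alpha_n(f_n(x_n)-x_n)\bigr),\qquad \beta_n\to0,\quad \sum_n\beta_n=\infty .$$

Baldan, Gurke, König and Wittbold [6] extended it to chaotic updates and to sampled simple stochastic games. Nested fixpoints are one of the motivations given in [5], but the results of both papers concern one least fixpoint and come without a rate.

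There are two obstacles to going further. First, a nested fixpoint is an iterated limit, in which each inner computation is completed before the outer one moves. A learning process has only one limit at its disposal. Second, dampening costs accuracy. Even for the constant function $1$, the scheme above has error at least $\beta_n$ at step $n+1$, so its errors are not summable.

We overcome both obstacles by changing the form of the dampening. We *subtract* a small number from the least-fixpoint components and *add* one to the greatest-fixpoint components, with much larger numbers for outer blocks than for inner ones. Values are clamped to $[0,1]$ when they are read.

For piecewise linear $f$, the perturbed function has a unique fixpoint, which is an *affine* function of the perturbation. Near this fixpoint it is a contraction, with a factor that stays fixed as the perturbation vanishes. We therefore run two copies of the iteration, the second with twice the dampening, and output $2x_n-x'_n$. The dampening then selects the correct fixpoint but leaves no bias.

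The main application is reinforcement learning for ω-regular objectives. The model-free methods for stochastic parity games in [9,16] use a parameter that must be small enough for the unknown game. For Markov decision processes, [21,22] obtain optimality in the limit. Chang and Bansal [10] treat reachability without a model, assuming that there are no non-terminal end components. Our algorithm needs neither such a parameter nor a structural assumption. To our knowledge, it is the first model-free algorithm for stochastic parity games that attains the statistical rate $n^{-1/2}$ up to a logarithm.

Our contributions are as follows.

- For piecewise linear systems of any alternation depth, a single chaotic iteration obeys the error bound of a contraction. It converges geometrically in the exact case, and at the rate of the approximations otherwise (Main Theorem 3.7).
- The same iteration converges for all semialgebraic systems (Main Theorem 3.8).
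- From single samples it learns the values of concurrent stochastic parity games and optimal strategies of turn-based ones (Theorem 4.2). It also estimates undiscounted bisimilarity distances as accurately as the transition probabilities themselves, up to a constant factor (Corollary 4.3).
- For arbitrary monotone and non-expansive functions, $k$ alternating blocks need exactly $k$ limits (Main Theorem 5.2).

Complete proofs are given in the appendix.

## 2 Preliminaries and Notation

We write $X=[0,1]^d$, $x(i)$ for the components of a vector, and $\|\cdot\|$ for the supremum norm of vectors and functions. Order and products of vectors are pointwise, and a scalar also denotes the constant vector. The *clamp* of $x\in\mathbb R^d$ is $[x]=\min(1,\max(0,x))\in X$.

A function $h$ on $X$ or on $\mathbb R^d$ is monotone and non-expansive if and only if, for all $c\ge0$,

$$x\le y+c\quad\Longrightarrow\quad h(x)\le h(y)+c. \tag{1}$$

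**Definition 2.1 (System and solution).** A *system* consists of a monotone and non-expansive $f\colon X\to X$, a partition of $\{1,\dots,d\}$ into non-empty *blocks* $B_1,\dots,B_k$, and *signs* $\sigma_1,\dots,\sigma_k\in\{-1,+1\}$.

Its *solution* is defined recursively. Split vectors as $(y,z)$ with $y\in[0,1]^{B_1}$. For fixed $y$, the remaining components of $f(y,\cdot)$ form a system with $k-1$ blocks. Let $\zeta(y)$ be its solution, which is the empty vector if $k=1$. Put

$$g(y)=f(y,\zeta(y))|_{B_1}.$$

Let $y^*$ be the least fixpoint of $g$ if $\sigma_1=-1$, and the greatest if $\sigma_1=+1$. Then $\mathrm{sol}(f)=(y^*,\zeta(y^*))$.

This is the usual semantics of systems of fixpoint equations [4], with $B_1$ outermost. The solution is a fixpoint of $f$ and is monotone in $f$, so $g$ is monotone and the definition is well-posed. For $k=1$ and $\sigma_1=-1$ it is the least fixpoint $\mu f$.

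We call $f$ *piecewise linear* if $X$ is a finite union of closed polyhedra on each of which $f$ is affine. We call it *semialgebraic* if its graph is defined by a Boolean combination of polynomial inequalities. Piecewise linear functions are semialgebraic. The iteration never uses the pieces or the polynomials.

## 3 Signed Dampening

We first replace a nested fixpoint by plain fixpoints of a perturbed function (§3.1). We then track these fixpoints by a chaotic iteration (§3.2) and specialize to single samples (§3.3). Throughout, we fix a system and write $x^*=\mathrm{sol}(f)$.

### 3.1 Turning Nested Fixpoints into Plain Ones

**Definition 3.1 (Signed dampening).** For $t\in(0,\infty)^k$, define $w(t)\in\mathbb R^d$ by $w(t)(i)=\sigma_jt_j$ for $i\in B_j$. For $x\in\mathbb R^d$ let

$$h(x)=f([x]),\qquad h_t(x)=h(x)+w(t).$$

The map $h_t$ is monotone and non-expansive and takes values in a cube. Hence it has a least and a greatest fixpoint.

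**Example 3.2.** Let $f(x)=(x(2),x(1))$, with an outer greatest and an inner least fixpoint. Then $x^*=(1,1)$. For $t_2<t_1<1/2$, the only fixpoint of $h_t$ is

$$p(t)=(1+t_1-t_2,\;1-t_2),$$

and $2p(t)-p(2t)=x^*$ exactly. Multiplicative dampening would give the equations $x(1)=(1-t_1)x(2)+t_1$ and $x(2)=(1-t_2)x(1)$. Their solution has $x(1)=t_1/(t_1+t_2-t_1t_2)$. The error is of order $t_2/t_1$ and is not removed by rescaling $t$.

We call a subset of $(0,\infty)^k$ *large* if it contains $t$ for all sufficiently small $t_1$, all sufficiently small $t_2$, and so on, where the threshold for $t_j$ may depend on $t_1,\dots,t_{j-1}$. Large sets are non-empty and closed under finite intersections. For $\kappa\ge2$, two examples are

$$C_\kappa=\{t \mid t_1\le 1/\kappa,\ t_{j+1}\le t_j/\kappa\},\qquad D_\kappa=\{t\mid t_1\le1/\kappa,\ t_{j+1}\le t_j^{\kappa}\}.$$

**Theorem 3.3 (Dampening selects the solution).** *For $\varepsilon>0$, let $G_\varepsilon$ be the set of all $t$ such that every fixpoint of $h_t$ is within distance $\varepsilon$ of $x^*$. Then $G_\varepsilon$ is large. If $f$ is semialgebraic, then $D_\kappa\subseteq G_\varepsilon$ for some $\kappa$.*

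For piecewise linear functions much more is true.

**Proposition 3.4 (Local contraction).** *Let $f$ be piecewise linear. There are $\kappa\ge2$, $\delta>0$, a matrix $M\in\mathbb R^{d\times k}$ and a vector $v\ge1$ such that the following hold for all $t\in C_\kappa$.*

1. *The point $p(t)=x^*+Mt$ is the unique fixpoint of $h_t$.*
2. *If $x$ and $y$ are within distance $\delta t_k$ of $p(t)$, then $h(x)-h(y)=P(x-y)$ for a substochastic matrix $P$ with $Pv\le v-1$.*

Intuitively, each linear piece of $h$ is a Markov chain with rewards. In a recurrent class of such a chain, the outermost block that the class visits contributes a drift that the inner blocks cannot cancel. So no piece active at a fixpoint has a recurrent class, and $v$ bounds the expected time to termination.

### 3.2 Chaotic Iteration with Approximations

**Definition 3.5 (Schedule).** A *schedule* is a sequence $t(r)\in(0,\infty)^k$, $r\ge1$, such that

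$$t_1(r)\to0,\qquad t_{j+1}(r)/t_j(r)\to0,\qquad r\,t_k(r)\to\infty, \tag{2}$$

and, for some constant $L$ and all $j,r$,

$$(1-L/r)\,t_j(r)\le t_j(r+1)\le t_j(r). \tag{3}$$

It is *steep* if moreover $\log t_{j+1}(r)/\log t_j(r)\to\infty$ for all $j<k$.

For instance, $t_j(r)=r^{-j/(k+1)}$ is a schedule. A steep schedule is

$$t_j(r)=\exp\bigl(-(\log r)^{j/(k+1)}\bigr). \tag{4}$$

**Definition 3.6 (Signed iteration).** Let $\alpha_n\in[0,1]^d$ be learning rates and let $0=n_1<n_2<\dots$. The steps $n_r\le n<n_{r+1}$ form *round* $r$. We require

$$\prod_{n_r\le n<n_{r+1}}(1-\alpha_n)\le\tfrac12\qquad\text{for every } r.$$

Given a schedule, arbitrary functions $f_n\colon X\to X$ and arbitrary $x_0,x_0'\in\mathbb R^d$, we put for $n$ in round $r$

$$
\begin{aligned}
x_{n+1}&=x_n+\alpha_n\bigl(f_n([x_n])+w(t(r))-x_n\bigr),\\
x'_{n+1}&=x'_n+\alpha_n\bigl(f_n([x'_n])+2w(t(r))-x'_n\bigr).
\end{aligned}
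$$

The *output* is $z_n=2x_n-x'_n$.

A component with $\alpha_n(i)=0$ is not updated. Rounds can have any length, and any sequence with $\sum_n\alpha_n(i)=\infty$ for all $i$ can be divided into rounds.

We measure errors only after averaging them. The *averaged error* of a sequence $(\xi_n)$ in round $r$ is $\max_{n_r\le n\le n_{r+1}}\|W_n\|$, where

$$W_{n_r}=0,\qquad W_{n+1}=(1-\alpha_n)W_n+\alpha_n\xi_n. \tag{5}$$

Let $\eta_r$ be the larger of the averaged errors of $(f_n-f)([x_n])$ and $(f_n-f)([x'_n])$ in round $r$. It is at most the largest value of $\|f_n-f\|$ in that round. It can also tend to $0$ when the $f_n$ do not converge at all.

**Main Theorem 3.7 (Piecewise Linear Case).** *Let $f$ be piecewise linear. There is $K\ge1$, depending only on the system, such that the following holds with $\gamma=1-1/(4K)$. For every signed iteration with $\eta_r=o(t_k(r))$ we have $x_n\to\mathrm{sol}(f)$, and there is a constant $C$ such that, for all $r$ and all $n$ in round $r$,*

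$$\|z_n-\mathrm{sol}(f)\|\ \le\ C\gamma^r+21K\max_{q\le r}\gamma^{r-q}\eta_q .$$

*Proof sketch.* The dampening pushes $x_n$ towards $p(t(r))$ faster than this point moves. So $x_n$ eventually stays in the region of Proposition 3.4(2), and $x'_n$ stays in the corresponding region around $p(2t(r))$. From then on the dampening cancels in $z_n$, and $z_n-x^*$ follows a perturbed contraction for the norm weighted by $v$. See §A.4. ∎

Neither the schedule nor the rate at which it vanishes appears in the bound. They affect only $C$, which accounts for the time needed to reach the contracting region. If $f_n=f$, convergence is geometric in the number of rounds.

The second term has the same form as for a contraction with factor $1-1/K$, where persistent errors of size $\eta$ can move the fixpoint by $K\eta$.

**Main Theorem 3.8 (Semialgebraic Case).** *Let $f$ be semialgebraic. For every signed iteration with a steep schedule and $\eta_r=o(t_k(r))$, the sequences $x_n$, $x'_n$ and $z_n$ converge to $\mathrm{sol}(f)$.*

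The hypothesis $\eta_r=o(t_k(r))$ is weak. Under (4) it holds whenever the errors decay polynomially in $r$, with any exponent. Proposition 5.3 shows that some hypothesis of this kind is unavoidable.

### 3.3 Working with Single Samples

Suppose that at step $n$ a component $i_n$ is chosen, possibly depending on the past. We then observe the $i_n$-th component of a random function $f_n\colon X\to X$. We assume it is *unbiased*: given the past and $i_n$, the expectation of $f_n(x)(i_n)$ is $f(x)(i_n)$ for $x=[x_n]$ and $x=[x_n']$.

The *sampled iteration* is the signed iteration with schedule (4) and the following rates. Let $m_r=\lceil e^{\sqrt r}\rceil$. When a component is chosen for the $N$-th time in round $r$, it receives the learning rate $1/(m_r+N)$, and all other components receive $0$. The round ends once every component has been chosen at least $m_r$ times. The algorithm stores $2d$ reals, $d$ counters and the round number.

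**Corollary 3.9 (Single samples).** *Assume that almost surely every component is chosen infinitely often. Then the following hold almost surely.*

1. *We have $\eta_r=o(t_k(r))$. In particular, $z_n\to\mathrm{sol}(f)$ if $f$ is semialgebraic.*
2. *If $f$ is piecewise linear and round $r$ takes $O(m_r)$ steps, then $\|z_n-\mathrm{sol}(f)\|=O(\log n/\sqrt n)$.*

The condition on the length of rounds holds for round-robin updates. It also holds almost surely if, at any time, each component is chosen within a fixed number of steps with probability bounded away from $0$.

The exponent $1/2$ is optimal. For constant $f$, the problem includes estimating the bias of a coin.

## 4 Applications to State-based Systems

### 4.1 Stochastic Parity Games

**Definition 4.1 (Stochastic parity game).** A *concurrent stochastic parity game* has a finite set $S$ of states, each with a *priority* in $\mathbb N_0$ and finite non-empty action sets $A_1(s)$ and $A_2(s)$. In state $s$, the players Max and Min simultaneously choose $a\in A_1(s)$ and $b\in A_2(s)$. The play moves to $s'$ with probability $T(s,a,b,s')$.

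Max wins if the largest priority seen infinitely often is even. The *value* $V(s)$ is the supremum of the winning probabilities that Max can guarantee from $s$. The game is *turn-based* if in every state one of the two action sets is a singleton.

We take the triples $(s,a,b)$ as components. Let $\mathrm{val}_s(x)$ be the value of the matrix game $(x(s,a,b))_{a,b}$, and put

$$f(x)(s,a,b)=\sum_{s'\in S}T(s,a,b,s')\,\mathrm{val}_{s'}(x).$$

The blocks group the triples by the priority of $s$, in decreasing order. Even priorities have sign $+1$ and odd ones have sign $-1$. The function $f$ is monotone, non-expansive and semialgebraic. For turn-based games it is piecewise linear.

If trying $i=(s,a,b)\in B_j$ leads to $s'$, then $\mathrm{val}_{s'}(x)$ is an unbiased sample of $f(x)(i)$. The sampled iteration becomes

$$x(i)\leftarrow x(i)+\alpha\bigl(\mathrm{val}_{s'}([x])+\sigma_jt_j(r)-x(i)\bigr),$$

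together with the same update for $x'$ with $2\sigma_jt_j(r)$. This is Q-learning with clamped reads and small signed rewards. It stores no information about the transition graph.

A deterministic memoryless strategy of Max is *greedy* for $x$ if it maximizes $\min_b x(s,a,b)$ in every state. Greedy strategies of Min are defined dually.

**Theorem 4.2 (Learning parity games).** *Run the sampled iteration on a concurrent stochastic parity game, with any exploration that almost surely tries every triple infinitely often. Then the following hold almost surely.*

1. *For every state $s$, $\mathrm{val}_s([z_n])\to V(s)$.*
2. *If the game is turn-based, then for all large $n$ every strategy of either player that is greedy for $x_n$ is optimal.*
3. *If the game is turn-based and round $r$ takes $O(m_r)$ steps, then the error in (1) is $O(\log n/\sqrt n)$.*

Strategies are read from $x_n$ and values from $z_n$. Being greedy for the exact values is not enough in a parity game, and the dampening in $x_n$ breaks the ties correctly.

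### 4.2 Behavioural Metrics

Consider a finite labelled Markov chain with transition distributions $\tau(s)$. Its undiscounted bisimilarity distance is the least fixpoint of the following function $f$ on $[0,1]^{S\times S}$ [12]. If $s$ and $u$ have different labels, then $f(x)(s,u)=1$. Otherwise,

$$f(x)(s,u)=\min_\omega\sum_{s',u'}\omega(s',u')\,x(s',u'),$$

where $\omega$ ranges over the couplings of $\tau(s)$ and $\tau(u)$.

The distance is discontinuous in $\tau$, even for perturbations that preserve supports (see [13]). Hence the distances of empirical chains need not approach the true one. Convergence can be restored by the results of [6], using sufficiently small learning rates. Signed dampening shows that the discontinuity does not even affect the asymptotic rate.

**Corollary 4.3 (Learning distances).** *At each step, sample one new successor of every state, and let $f_n$ be the function of the empirical chain. Use the signed iteration with one block of sign $-1$, $\alpha_n=1$, one step per round, and $t_1(r)=r^{-1/3}$. Then, almost surely,*

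$$\|z_n-\mu f\|=O\Bigl(\sqrt{\log\log n/n}\Bigr).$$

## 5 Limits of Learnability

We now show that the restrictions in §3 cannot simply be dropped. The lower bound applies to every method, including non-computable ones.

**Definition 5.1 (Learner).** A *learner of depth $\ell$* receives functions $f_1,f_2,\dots$ with $\|f_m-f\|\le2^{-m}$. For each $n\in\mathbb N^\ell$ it produces an output $x_n\in X$, which may be any function of $f_1,\dots,f_{\max_jn_j}$. It is *correct* for $f$ if, for every such sequence,

$$\lim_{n_1\to\infty}\cdots\lim_{n_\ell\to\infty}x_n=\mathrm{sol}(f).$$

Iteration schemes are learners of depth $1$.

**Main Theorem 5.2 (General Case).** *Fix $k\ge2$ singleton blocks with alternating signs. There is a learner of depth $k$ that is correct for all monotone and non-expansive $f\colon[0,1]^k\to[0,1]^k$. There is no such learner of depth $k-1$, even if all $f_m$ are promised to be monotone, non-expansive and piecewise linear.*

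*Proof sketch.* Nested Kleene iteration gives the upper bound. For the lower bound, we encode a sentence with $k$ alternating quantifiers into the behaviour of $f$ near the diagonal, using countably many linear pieces. By Theorem 3.3, the solution is the truth value of the sentence. A learner of depth $k-1$ would then collapse the Borel hierarchy. See §C.1. ∎

The case $k=2$ already rules out every iteration scheme. This remains true for randomized schemes that converge in probability, since their expected outputs would form a learner of depth $1$.

Finally, we consider the assumption on the errors.

**Proposition 5.3 (Error bounds).**

1. *No scheme converges to $\mu f$ for all uniformly convergent sequences $f_n\to f$ of monotone, non-expansive affine maps on $[0,1]$.*
2. *For every sequence $\varepsilon_r\to0$ of positive reals there is a steep schedule with $\varepsilon_r=o(t_k(r))$.*

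So some advance knowledge of the errors is necessary, and any bound that tends to zero is sufficient.

## 6 Conclusion

For piecewise linear functions, a nested fixpoint can be learned asymptotically as fast as the fixpoint of a contraction. For semialgebraic functions it can still be learned in one limit. In general, each alternation costs one further limit.

Several ingredients have predecessors. Weights of alternating sign and separated magnitude reduce parity games to mean-payoff games [18,11]. Ordered limits of discount factors describe parity objectives [2,15], and the first part of Theorem 3.3 is an additive analogue for arbitrary monotone non-expansive systems.

The use of semialgebraic and piecewise linear structure goes back to Bewley and Kohlberg [8] and Kohlberg [20], and generic uniqueness under additive perturbations appears in [1]. The combination $2x_n-x'_n$ is Richardson extrapolation [24]. The weighted norm and the separation of averaged noise are standard tools for Q-learning [7,25].

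Recent work gives a value iteration for stochastic parity games [23] and polynomial-time algorithms for contractions (see [14]). These address computation with a given model or an accurate oracle, whereas our results concern learning.

Our bounds are asymptotic. The constants can be large, and the constant $C$ cannot be uniform because the solution is discontinuous in $f$. We also work on a bounded cube, so the unbounded total rewards of [6] are not covered. It remains open whether an iteration with linear memory can attain the rate $n^{-1/2}$, up to logarithms, for concurrent games.

## A Proofs for Section 3

### A.1 Two Comparison Lemmas

Both lemmas have order duals, obtained by replacing each map $H$ by $x\mapsto-H(-x)$.

**Lemma A.1.** *Let $H\colon\mathbb R^d\to\mathbb R^d$ be monotone and non-expansive, and let $c>0$. If $x\le H(x)$ and $H(u)\le u-c$, then $x\le u$.*

*Proof.* Suppose that $s=\max_i(x(i)-u(i))>0$. By (1), $x\le H(x)\le H(u)+s\le u+s-c$. This contradicts the definition of $s$. ∎

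**Lemma A.2 (One round).** *For $n$ in round $r$, let $H_n\colon\mathbb R^d\to\mathbb R^d$ be monotone and non-expansive, and let*

$$y_{n+1}=y_n+\alpha_n\bigl(H_n(y_n)+\xi_n-y_n\bigr).$$

*Let $c,s\ge0$. Suppose that $H_n(u)\le u-c$ for all these $n$, that the averaged error of $(\xi_n)$ is at most $c/6$, and that $y_{n_r}\le u+s$. Then*

$$y_n\le u+s+c/6\quad\text{throughout the round},\qquad y_{n_{r+1}}\le u+s-c/4 .$$

*Proof.* With $W_n$ as in (5), put $\hat y_n=y_n-W_n$. Then

$$\hat y_{n+1}=(1-\alpha_n)\hat y_n+\alpha_nH_n(y_n).$$

If $\hat y_n\le u+s$, then $y_n\le u+s+c/6$, and (1) gives $H_n(y_n)\le u+s-5c/6$. By induction,

$$\hat y_n\le u+s-\frac{5c}{6}\Bigl(1-\prod_{n_r\le m<n}(1-\alpha_m)\Bigr).$$

This gives the first claim. At the end of the round the product is at most $1/2$, so $y_{n_{r+1}}\le u+s-5c/12+c/6=u+s-c/4$. ∎

### A.2 Proof of Theorem 3.3

We show that $G_\varepsilon$ is large by induction on $k$. Passing to $x\mapsto1-f(1-x)$ reverses all signs, so we may assume $\sigma_1=-1$. We use $\zeta$, $g$ and $y^*$ from Definition 2.1.

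*Inner blocks.* Let $k>1$. For $y\in[0,1]^{B_1}$ and $t'=(t_2,\dots,t_k)$, consider the dampened inner map

$$z\mapsto f(y,[z])|_{B_2\cup\dots\cup B_k}+w(t').$$

Let $\overline z(y,t')$ and $\underline z(y,t')$ be its greatest and least fixpoints. Suppose $y\le y'+c$ with $c\ge0$. By (1), $\overline z(y,t')-c$ is a post-fixpoint of the map with parameter $y'$, so $\overline z(y,t')\le\overline z(y',t')+c$. The dual argument applies to $\underline z$. Thus both are monotone and non-expansive in $y$.

By the induction hypothesis, for every $y$ and $\eta>0$ both are within $\eta$ of $\zeta(y)$ for a large set of $t'$. It follows that $\zeta$, and hence $g$, is non-expansive. Now intersect these large sets over a sufficiently fine finite net of parameters $y$. We obtain, for every $\eta>0$, a large set $A_\eta$ with the following property: for $t'\in A_\eta$ and *every* $y$, all fixpoints of the dampened inner map are within $\eta$ of $\zeta(y)$.

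*Outer block.* Fix $t_1$, let $t'\in A_{t_1/2}$, and let $(y,z)$ be a fixpoint of $h_t$. For $k=1$, the vectors $t'$ and $z$ are absent. We have $\|z-\zeta([y])\|\le t_1/2$, and therefore

$$g([y])-2t_1\ \le\ y\ \le\ g([y])-t_1/2 .$$

The right inequality and Lemma A.1, applied to $H=g([\cdot])-t_1/2$ and $u=y^*$, give $y\le y^*$. The left inequality and (1) give, by induction on $m$,

$$y\ge g^m(0)-2(m+1)t_1 .$$

Since $g$ is continuous, $g^m(0)\to y^*$. Choose $m$ with $g^m(0)\ge y^*-\varepsilon/4$. For $t_1\le\varepsilon/(8(m+1))$ we get $\|y-y^*\|\le\varepsilon/2$ and $\|z-\zeta(y^*)\|\le t_1/2+\varepsilon/2\le\varepsilon$. So $G_\varepsilon$ is large.

*Semialgebraic case.* By the Tarski–Seidenberg theorem, membership in $G_\varepsilon$ is determined by the signs of finitely many non-zero polynomials in $t$. Let $N$ bound their degrees.

In one such polynomial, choose the monomial $t^a$ that minimizes $a_k$, then $a_{k-1}$, and so on. For another of its monomials $t^b$, let $j$ be the largest index with $a_j\ne b_j$, so that $b_j>a_j$. On $D_\kappa$ we have $t_i\ge t_j^{1/\kappa}$ for $i<j$. For $\kappa\ge2kN$ this gives

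$$t^b/t^a\le t_j^{\,1-kN/\kappa}\le\kappa^{-1/2}.$$

So for large $\kappa$ all these polynomials have constant sign on $D_\kappa$. Hence $D_\kappa$ is contained in $G_\varepsilon$ or disjoint from it. Both sets are large, so they intersect. ∎

### A.3 Proof of Proposition 3.4

The function $h$ is piecewise linear on $\mathbb R^d$. For each $i$, cover $\mathbb R^d$ by finitely many closed full-dimensional polyhedra, the *pieces* of $i$, on each of which $h(\cdot)(i)$ is affine. By (1), each slope is a non-negative row vector with sum at most $1$. A *selection* picks one piece for each $i$. It defines an affine map $x\mapsto Px+b$ with $P$ substochastic.

We use the following observation. If $\ell$ is a non-zero affine function of $t$, then for large $\kappa$ it has constant sign on $C_\kappa$, and $|\ell(t)|\ge c_\ell t_k$ there for some $c_\ell>0$. Indeed, its first non-zero term, in the order $1,t_1,\dots,t_k$, dominates. We choose $\kappa$ large enough for the finitely many functions $\ell$ in (a) and (b).

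(a) *Selections with $I-P$ singular.* By the Perron–Frobenius theorem, there is a probability vector $\pi$ with $\pi P=\pi$. Fix one for each such selection and put $\ell(t)=\pi(b+w(t))$. The coefficient of $t_j$ is $\sigma_j\pi(B_j)$, so $\ell$ is not the zero function. Multiplying by $\pi$ shows that $x=Px+b+w(t)$ has no solution for $t\in C_\kappa$.

(b) *Selections with $I-P$ invertible.* The point $x_{P,b}(t)=(I-P)^{-1}(b+w(t))$ is affine in $t$. So is its slack in each inequality defining a piece. Hence there is $\delta>0$ such that each piece either contains $x_{P,b}(t)$ for all $t\in C_\kappa$, or has distance greater than $\delta t_k$ from it for all $t\in C_\kappa$.

Take a fixpoint of $h_t$ for one $t\in C_\kappa$, and a selection whose pieces contain it. By (a) it equals $x_{P,b}(t)$. By (b), $p(t):=x_{P,b}(t)$ is a fixpoint of $h_t$ for every $t\in C_\kappa$. Every set $C_{\kappa'}\cap G_\varepsilon$ is non-empty by Theorem 3.3. Letting $\kappa'\to\infty$ and $\varepsilon\to0$ gives $p(0)=x^*$, so $p(t)=x^*+Mt$ for some $M$.

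Call a piece *active* if it contains $p(t)$. This does not depend on $t\in C_\kappa$. Every selection $(P',b')$ of active pieces satisfies $p(t)=P'p(t)+b'+w(t)$. By (a), $I-P'$ is invertible, so $P'$ has spectral radius below $1$ and $(I-P')^{-1}=\sum_m(P')^m\ge0$.

Choose such a $P'$ for which $v=(I-P')^{-1}1\ge1$ has the largest sum of entries. We claim that the slope $\lambda$ of every active piece of $i$ satisfies

$$\lambda v\le v(i)-1 .$$

Otherwise, replacing row $i$ of $P'$ by $\lambda$ gives an active selection $P''$ with $(I-P'')v\le1$, strictly in component $i$. Then $v\le(I-P'')^{-1}1$, and the two vectors differ. This contradicts the choice of $P'$.

If $x$ and $y$ are within $\delta t_k$ of $p(t)$, then the segment between them meets only active pieces. So $h(x)(i)-h(y)(i)=\bar\lambda(x-y)$, where $\bar\lambda$ is a convex combination of slopes of active pieces of $i$. This proves part (2).

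In particular, for $0<c\le\delta t_k/\|v\|$,

$$h_t(p(t)+cv)\le p(t)+cv-c,\qquad h_t(p(t)-cv)\ge p(t)-cv+c. \tag{6}$$

By Lemma A.1 and its dual, every fixpoint of $h_t$ lies between $p(t)-cv$ and $p(t)+cv$. Letting $c\to0$ proves uniqueness. ∎

### A.4 Proof of Main Theorem 3.7

Take $\kappa,\delta,M,v$ from Proposition 3.4 and let $K=\|v\|$. By (2), $t(r)\in C_\kappa$ for all large $r$.

*Step 1: tracking.* We show that, uniformly for $n$ in round $r$,

$$\|x_n-p(t(r))\|=o(t_k(r)). \tag{7}$$

Fix $0<\varepsilon\le\delta/K$, and put $c_r=\varepsilon t_k(r)$ and $u_r=p(t(r))+c_rv$. By (3), $\|u_{r+1}-u_r\|=O(1/r)$, which is $o(t_k(r))$ by (2). So for large $r$,

$$\|u_{r+1}-u_r\|\le c_r/8\qquad\text{and}\qquad\eta_r\le c_r/6 .$$

Let $s_r$ be the least $s\ge0$ with $x_{n_r}\le u_r+s$. By (6) and Lemma A.2 with $H_n=h_{t(r)}$,

$$s_{r+1}\le\max(0,\ s_r-c_r/8).$$

Since $\sum_rc_r=\infty$, we have $s_r=0$ for all large $r$. Lemma A.2 then gives $x_n\le p(t(r))+c_r(K+1/6)$ throughout round $r$. The lower bound is dual. As $\varepsilon$ was arbitrary, (7) follows, and so $x_n\to x^*$.

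The same argument for the schedule $2t(r)$ gives $\|x'_n-p(2t(r))\|=o(t_k(r))$.

*Step 2: the dampening cancels.* For $x$ close to $x^*$, every piece containing $2x-x^*$ also contains $x^*$, and hence the midpoint $x$. Since $h(x^*)=x^*$, this gives

$$2h(x)=h(2x-x^*)+x^*.$$

Moreover, $2p(t)-x^*=p(2t)$. By Step 1, both $2x_n-x^*$ and $x'_n$ are within $o(t_k(r))$ of $p(2t(r))$.

Put $e_n=z_n-x^*$. From some round $r_0$ on, Proposition 3.4(2) yields substochastic matrices $P_n$ with $P_nv\le v-1$ and

$$2h(x_n)-h(x'_n)-x^*=h(2x_n-x^*)-h(x'_n)=P_ne_n .$$

Subtracting the second recursion of Definition 3.6 from twice the first, we obtain

$$e_{n+1}=e_n+\alpha_n\bigl(P_ne_n+\xi_n-e_n\bigr),$$

where $\xi_n=2(f_n-f)([x_n])-(f_n-f)([x'_n])$ has averaged error at most $3\eta_r$.

*Step 3: contraction.* For $r\ge r_0$ let $E_r=\max_i|e_{n_r}(i)|/v(i)$ and $c=\max(E_r,18\eta_r)$. Apply Lemma A.2 to $e_n$ and to $-e_n$, with $H_n=P_n$, $u=cv$ and $s=0$. Since $cv-c/4\le\gamma cv$, we get

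$$E_{r+1}\le\gamma\max(E_r,18\eta_r),\qquad \|e_n\|\le\tfrac76K\max(E_r,18\eta_r)\quad\text{in round } r.$$

Unrolling the first inequality gives

$$\max(E_r,18\eta_r)\le\max\Bigl(\gamma^{r-r_0}E_{r_0},\ 18\max_{q\le r}\gamma^{r-q}\eta_q\Bigr).$$

This proves the bound for $r\ge r_0$. Enlarging $C$ covers the finitely many earlier steps. ∎

### A.5 Proof of Main Theorem 3.8

The iterates are bounded, since each update is componentwise a convex combination of the old value and a uniformly bounded target. By (3), there is $\Lambda\ge1$ such that, for all large $r$,

$$t_j(r)\le t_j(q)\le\Lambda t_j(r)\qquad\text{for } r/2\le q\le r.$$

For such an $r$, put $t_j^+=2\Lambda t_j(r)$ if $\sigma_j=+1$, and $t_j^+=t_j(r)/2$ if $\sigma_j=-1$. Let $c=t_k(r)/2$ and let $u_r$ be a fixpoint of $h_{t^+}$. For large $r$ and $r/2\le q\le r$, we have $w(t(q))\le w(t^+)-c$, and hence

$$h_{t(q)}(u_r)\le u_r-c .$$

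We also have $\eta_q\le c/6$ for these $q$, once $r$ is large.

By Lemma A.2, each of these rounds lowers the excess of the iterate over $u_r$ by $c/4$, until the excess is $0$. The initial excess is bounded independently of $r$, while $rc\to\infty$. So for large $r$ we have $x_{n_r}\le u_r$, and $x_n\le u_r+c/6$ throughout round $r$.

Since the schedule is steep, $t^+$ eventually lies in every $D_\kappa$. Theorem 3.3 gives $u_r\to x^*$, so $\limsup_nx_n\le x^*$. The lower bound is dual. The schedule $2t(r)$ is also steep, so $x'_n\to x^*$, and therefore $z_n\to x^*$. ∎

### A.6 Proof of Corollary 3.9

Almost surely every round ends. After $N$ updates of a component in round $r$, the product of its factors $1-\alpha_n$ is $m_r/(m_r+N)$. So the condition in Definition 3.6 holds.

Fix a round $r$, a component $i$ and one of the two copies. Let $N_n$ count the updates of $i$ in this round before step $n$, and let $S_n$ be the sum of their errors. Solving (5) gives

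$$W_n(i)=\frac{S_n}{m_r+N_n}.$$

Each error has conditional mean $0$ and lies in an interval of length $1$. By Hoeffding's lemma, for every $\eta>0$ the process $\exp(8\eta S_n-8\eta^2N_n)$, stopped at the end of the round, is a non-negative supermartingale starting at $1$. If $W_n(i)\ge\eta$, its value is at least $\exp(8\eta^2m_r)$.

Ville's maximal inequality, applied to both signs, both copies and all components, gives

$$\Pr(\eta_r>\eta)\le4d\exp(-8\eta^2m_r).$$

Take $\eta=\sqrt{\log r/m_r}$. By the Borel–Cantelli lemma, almost surely $\eta_r\le\sqrt{\log r/m_r}$ for all large $r$. This is $o(t_k(r))$ for the schedule (4). With Main Theorem 3.8 this proves part (1).

For part (2), note that $m_{r+1}/m_r\to1$. So Main Theorem 3.7 bounds the error in round $r$ by $O(\sqrt{\log r/m_r})$. The total $\bar m=m_1+\dots+m_r$ satisfies $\bar m=O(\sqrt r\,m_r)$ and $\log\bar m\ge\sqrt r$. The error is therefore $O(\log\bar m/\sqrt{\bar m})$. By assumption $n=O(\bar m)$, and the claim follows. ∎

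## B Proofs for Section 4

### B.1 Proof of Theorem 4.2

Write $T\colon[0,1]^S\to X$ also for the expectation operator, $(TU)(s,a,b)=\sum_{s'}T(s,a,b,s')U(s')$. Let $j(s)$ be the index of the block of $s$, and define

$$\Psi(q_1,\dots,q_k)(s)=\mathrm{val}_s(q_{j(s)}).$$

Let $\theta_j$ be $\mu$ if $\sigma_j=-1$ and $\nu$ otherwise. The theorem of de Alfaro and Majumdar [3] states that

$$V=\theta_1U_1.\cdots\theta_kU_k.\ \Psi(TU_1,\dots,TU_k).$$

We use the rolling rule $\theta x.\,\phi(\psi(x))=\phi(\theta y.\,\psi(\phi(y)))$ for monotone maps between complete lattices [4]. Applying it $k$ times, from the inside out, gives

$$TV=\theta_1q_1.\cdots\theta_kq_k.\ T\Psi(q_1,\dots,q_k).$$

The body equals $f(q_1|_{B_1},\dots,q_k|_{B_k})$. Applying the rule again, with the restriction maps, turns the right-hand side into the recursion of Definition 2.1. Hence

$$\mathrm{sol}(f)=TV,\qquad V(s)=\mathrm{val}_s(\mathrm{sol}(f)). \tag{8}$$

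Since $\mathrm{val}_s$ and the clamp are non-expansive, parts (1) and (3) follow from Corollary 3.9.

For part (2), let $\pi$ be a deterministic memoryless strategy of Max, and let $V^\pi$ be the value it guarantees. Define $f^\pi$ like $f$, with $\mathrm{val}_s$ replaced by

$$\mathrm{val}^\pi_s(x)=\min_bx(s,\pi(s),b).$$

The derivation of (8) also gives $V^\pi(s)=\mathrm{val}^\pi_s(\mathrm{sol}(f^\pi))$.

Fix a run with $\eta_r=o(t_k(r))$, and suppose that $\pi$ is greedy for infinitely many $x_n$. In the rest of the proof, $n$ ranges over these indices and $t=t(r)$. The game is turn-based and the clamp is monotone, so $\mathrm{val}^\pi_s([x_n])=\mathrm{val}_s([x_n])$. By (7),

$$\|h^\pi_t(x_n)-x_n\|=\|h_t(x_n)-x_n\|\le2\|x_n-p(t)\|=o(t_k).$$

Apply Proposition 3.4 to $f^\pi$, obtaining $p^\pi,\delta^\pi,v^\pi$, and let $c=\delta^\pi t_k/\|v^\pi\|$. The residual above is eventually at most $c/2$. Then (6) and Lemma A.1, with $H=h_t^\pi+c/2$, give $x_n\le p^\pi(t)+cv^\pi$. Dually, $x_n\ge p^\pi(t)-cv^\pi$.

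So $x_n\to\mathrm{sol}(f^\pi)$ along these indices, and

$$V^\pi(s)=\lim_n\mathrm{val}_s^\pi([x_n])=\lim_n\mathrm{val}_s([x_n])=V(s).$$

Thus each non-optimal strategy is greedy only finitely often, and there are finitely many strategies. The argument for Min is symmetric. ∎

### B.2 Proof of Corollary 4.3

The minimum over couplings is attained at one of the finitely many vertices of the coupling polytope. So $f$ is piecewise linear, and it is clearly monotone and non-expansive.

Let $\Delta_n$ be the largest total variation distance between some $\tau(s)$ and its empirical estimate. Gluing a coupling with maximal couplings of the true and empirical marginals changes its cost by at most $2\Delta_n$. Hence $\|f_n-f\|\le2\Delta_n$.

By the law of the iterated logarithm, almost surely $\eta_r=O(\sqrt{\log\log r/r})$, which is $o(r^{-1/3})$. Main Theorem 3.7 gives the claim. ∎

## C Proofs for Section 5

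### C.1 Proof of Main Theorem 5.2

*Upper bound.* In Definition 2.1, replace the fixpoint of block $j$ by $n_j$ Kleene steps, starting from $0$ if $\sigma_j=-1$ and from $1$ otherwise. All the resulting maps are non-expansive in the outer variables, so limits commute with their finite compositions. Letting $n_k,\dots,n_1$ tend to infinity in turn therefore yields $\mathrm{sol}(f)$.

Using $f_m$ with $m=\max_jn_j$ in place of $f$ changes the result by at most $k\,2^{-m}\prod_j(n_j+1)$. This vanishes in the innermost limit.

*Lower bound.* By duality, assume $\sigma_k=-1$. Let $Q_j$ be $\exists$ if $\sigma_j=-1$ and $\forall$ otherwise. In the Cantor space $\{0,1\}^{\mathbb N^k}$, where $\mathbb N=\{1,2,\dots\}$, consider

$$Y=\{a\mid Q_1m_1\cdots Q_km_k.\ a(m)=1\}.$$

We use two classical facts [19, §§22, 24].

- The set $Y$ is complete for $\mathbf\Sigma^0_k$ or for $\mathbf\Pi^0_k$, so it does not belong to both classes.
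- A $(k-1)$-fold iterated pointwise limit of continuous functions is $\mathbf\Sigma^0_k$-measurable.

Hence the indicator $1_Y$ is not such a limit. We construct systems $f_a$ with $\mathrm{sol}(f_a)(k)=1_Y(a)$.

For $n\in\mathbb N^k$, let $a^*(n)\in\{0,1\}$ be the truth value of the sentence defining $Y$ with each quantifier restricted to $m_j\le n_j$. It is non-decreasing in $n_j$ if $\sigma_j=-1$, and non-increasing otherwise. Limits commute with finite minima and maxima, so

$$\lim_{n_1\to\infty}\cdots\lim_{n_k\to\infty}a^*(n)=1_Y(a). \tag{9}$$

For $u\in\mathbb R^{k-1}$ define

$$\varphi_a(u)=\sum_{n\in\mathbb N^k}a^*(n)\,2^{-(n_1+\dots+n_k)}\max\Bigl(0,\ \min_{j<k}\bigl(u(j)-\sigma_j/n_j\bigr)\Bigr).$$

The weights $2^{-(n_1+\dots+n_k)}$ sum to $1$, so $\varphi_a$ is non-negative, monotone and non-expansive. Put $f_a(x)(j)=x(k)$ for $j<k$, and

$$f_a(x)(k)=\min\Bigl(1,\ x(k)+\varphi_a\bigl(x(1)-x(k),\dots,x(k-1)-x(k)\bigr)\Bigr).$$

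The second argument of the minimum is monotone in $x$, because $\varphi_a$ is monotone and non-expansive. It also commutes with adding a constant to $x$. So $f_a$ satisfies (1).

For $\|t\|<1/2$, write $\Phi(t)=\varphi_a(\sigma_1t_1,\dots,\sigma_{k-1}t_{k-1})$. For $j<k$, let $n_j(t)$ be the least integer greater than $1/t_j$ if $\sigma_j=+1$, and the greatest integer less than $1/t_j$ otherwise. By the monotonicity of $a^*$,

$$\Phi(t)>0\iff\lim_{n_k\to\infty}a^*\bigl(n_1(t),\dots,n_{k-1}(t),n_k\bigr)=1 .$$

Each $n_j(t)$ tends to infinity as $t_j\to0$, and the limits in (9) are eventually constant. So for $a\notin Y$, we have $\Phi(t)=0$ on a large set. For $a\in Y$, we have $\Phi(t)>0$ on a large set. Since $\Phi$ does not depend on $t_k$, we then even have $\Phi(t)>t_k$ on a large set.

Let $t$ lie in the respective large set, let $x$ be a fixpoint of $h_t$, and put $y=[x(k)]$. Then $x(j)=y+\sigma_jt_j$ for $j<k$.

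- Let $a\in Y$ and suppose $y<1-\|t\|$. Then $[x(j)]-y\ge\sigma_jt_j$ for $j<k$, so $x(k)\ge\min(1,y+\Phi(t))-t_k>y$. But $x(k)>[x(k)]$ forces $y=1$, a contradiction. Thus $y\ge1-\|t\|$.
- Let $a\notin Y$ and suppose $y>\|t\|$. Then $[x(j)]-y\le\sigma_jt_j$ for $j<k$, so $x(k)=y-t_k<y$. This forces $y=0$, a contradiction. Thus $y\le\|t\|$.

Theorem 3.3 now gives $\mathrm{sol}(f_a)(k)=1_Y(a)$.

Finally, truncate the series for $\varphi_a$ to a finite index set that depends only on $m$. If this set is big enough, we obtain a monotone, non-expansive, piecewise linear $f_{a,m}$ with $\|f_{a,m}-f_a\|\le2^{-m}$. It depends on finitely many bits of $a$.

On these inputs, each output of a learner is a continuous function of $a$. A correct learner of depth $k-1$ would therefore express $1_Y$ as a $(k-1)$-fold limit of continuous functions, which is impossible. ∎

### C.2 Proof of Proposition 5.3

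(1) Suppose such a scheme exists. Let $g_m(x)=x+(1-x)/m$, so that $\mu g_m=1$. For $m=1,2,\dots$ in turn, feed the scheme $g_m$ until its output exceeds $2/3$, and then the identity until its output falls below $1/3$.

Each phase ends, since otherwise the scheme would fail on an eventually constant sequence. The resulting sequence of functions converges uniformly to the identity, but the outputs do not converge.

(2) By enlarging $\varepsilon_r$, we may assume that it is non-increasing and at least $1/r$. Define $\ell(1)=1$ and

$$\ell(r+1)=\min\Bigl(\ell(r)+\tfrac1r,\ \max\bigl(1,\tfrac12\log(1/\varepsilon_{r+1})\bigr)\Bigr).$$

Then $\ell$ is non-decreasing and unbounded, and its increments are at most $1/r$. Put $t_j(r)=\exp(-\ell(r)^{j/k})$.

Condition (3) holds with $L=1$. For large $r$ we have $t_k(r)\ge\sqrt{\varepsilon_r}\ge r^{-1/2}$. Moreover, $\log t_{j+1}(r)/\log t_j(r)=\ell(r)^{1/k}\to\infty$. So the schedule satisfies (2), is steep, and has $\varepsilon_r=o(t_k(r))$. ∎
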